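\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}\def\cZ{{\mathcal Z}}
\def\T{{\mathbb T}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\def\grB{{\mathfrak B}}\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}
\def\grn{{\mathfrak n}}\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\eps{\varepsilon}\def\phi{\varphi}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}

\begin{document}
\title[Three diagonal quartic equations]{Three diagonal quartic equations\\ in thirty variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 11L15}
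\keywords{Quartic Diophantine equations, Hardy-Littlewood method, large values of Weyl sums.}

\begin{abstract}
Systems of three diagonal quartic equations in $30$ or more variables are shown to obey the non-singular Hasse principle when their coefficients are in general position. Previously $32$ variables were required. The proof rests on an optimal bound for a thirtieth moment of quartic Weyl sums, obtained from estimates for the Fourier coefficients of the sets on which these sums are large.
\end{abstract}
\maketitle

\section{Introduction}
Classical applications of the circle method ask for a fixed number of variables for each equation in a diagonal system. In the quartic case the work of Vaughan \cite{V89} sets this number at $12$, and Br\"udern and Cook \cite{BC} treat $r$ equations in more than $12r$ variables. Br\"udern and Wooley discovered that the interaction between the equations can be exploited through moments of Fourier coefficients. In this way they handled pairs of quartic equations in $22$ variables \cite{BW15,BWp} and triples in $32$ variables \cite{BW18}; see \cite{BWa} for asymptotic formulae, and \cite{BW22,WZ} for later work on sums of fourth powers. Our purpose is to show that three equations need only ten variables apiece.

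Given $(a_{ij})\in\ZZ^{3\times s}$, let $\cN(P)$ be the number of integral solutions of
\begin{equation}\label{1.1}
\sum_{j=1}^s a_{ij}x_j^4=0\qquad(1\le i\le3)
\end{equation}
with $|x_j|\le P$ for all $j$. As in \cite{BW18}, a matrix with three rows is {\it highly non-singular} if every three of its columns are linearly independent. We call $(a_{ij})$ {\it ample} if its columns can be ordered so that it takes the shape $(A_1,A_2,B)$, where $A_1,A_2\in\ZZ^{3\times15}$ are highly non-singular and $B$ is arbitrary.

\begin{theorem}\label{t1}
Let $s\ge30$, and let $(a_{ij})\in\ZZ^{3\times s}$ be ample. If the system \eqref{1.1} has a non-singular solution over $\RR$ and over every $p$-adic field, then $\cN(P)\gg P^{s-12}$.
\end{theorem}

A generic matrix is highly non-singular, and is therefore ample as soon as $s\ge30$. The same conclusion is reached in \cite[Theorem 1.1]{BW18} when $s\ge32$ and there are eight disjoint highly non-singular $3\times4$ blocks. For degenerate matrices with $s\ge32$, neither rank condition contains the other. The natural goal for the circle method is $s\ge25$, the limit set by square-root cancellation. We do not attain it, and the estimates below do not reach $s=29$.

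Write $e(z)=e^{2\pi iz}$ and $\T=\RR/\ZZ$, and put
\[
f(\alpha)=\sum_{1\le x\le P}e(\alpha x^4),\qquad
g(\alpha)=\sum_{\substack{1\le x\le P\\ p\mid x\Rightarrow p\le R}}e(\alpha x^4).
\]
Theorem \ref{t1} is deduced from a minor arc version of the following estimate, in which the exponent $18$ is the expected one.

\begin{theorem}\label{t2}
Let $\Lambda_1,\ldots,\Lambda_{15}$ be integral linear forms in three variables, any three of which are linearly independent. There is a number $\eta>0$ such that, whenever $1\le R\le P^\eta$, one has
\[
\int_{\T^3}\prod_{j=1}^4|f(\Lambda_j)|^2\prod_{j=5}^{15}|g(\Lambda_j)|^2\d\bfalp\ll P^{18}.
\]
\end{theorem}

To describe the argument, suppose that all of the Weyl sums have size $P^{1-\sigma}$, and that a single sum is this large on a set of measure $P^{d-4}$. The method of \cite{BW18} uses four linear forms at a time. It loses efficiency when a few Fourier coefficients of that set are exceptionally large. In \S2 we show that a fifth form removes this loss, and the relevant part of $\T^3$ then has measure at most $P^{2d+8\sigma-12+\eps}$. Thirty variables would therefore suffice if one always had $d<11\sigma$. In \S3 we prove this inequality for $f$ in the range $0<\sigma<13/81=0.1604\ldots$. For $g$, the mean values that we quote supply it only when $\sigma$ exceeds $0.198$ or so. However, we show in \S4 that a set of large values of $g$ is either smaller than these mean values predict, or else has smaller Fourier coefficients. This serves our purpose equally well when $\sigma>0.1593$. The two ranges overlap, and in \S5 we combine them by using both kinds of sum.

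Several ideas are borrowed. The counting argument of Lemma \ref{l21} is that of Kawada and Wooley \cite[Lemma 2.1]{KW}, and is related to the $\ell^p$-improving estimates of \cite{DHV}. Its use in bounding Fourier coefficients comes from \cite{BW15,BW18}. Averaging over translations, as in \S3, goes back to Vinogradov and was applied to minor arc moments by Wooley \cite{W12}; here we also average over dilations. Underlying \S4 is Vaughan's efficient differencing \cite{V89}. From Chow and Dietmann \cite{CD} we take the idea of counting large values on the fibres of multiplication by $m^4$, and that of removing common factors by passing to shorter sums.

Throughout, $P$ is large, $|E|$ is the measure of a measurable set $E$, and $\|\theta\|$ is the distance from $\theta$ to $\ZZ$. Statements involving $\eps$ hold for every $\eps>0$, and implicit constants may depend on $\eps$ and on the linear forms. When sums of length $X$ are under discussion, $A\lesssim B$ means that for each $\eps>0$ there is an $\eta>0$ such that $A\ll X^\eps B$ whenever $R\le X^\eta$. Thus $R\lesssim1$ and $\log X\lesssim1$. Outside \S\S2 and 4 we have $X=P$. When we pass to a shorter sum its length is at least $X^{1/3}$, so the convention is unaffected.

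\section{Fourier coefficients and a fifth linear form}
By a {\it polynomial of length} $\ell$ we mean a sum $K(\alpha)=\sum_{n\in\cZ}\omega_ne(n\alpha)$, where $\cZ$ is a set of $\ell$ integers and $|\omega_n|\le1$. When $Z\ge1$, a {\it $Z$-weight} is a finite sum $w=\sum t_i|K_i|^2$ in which $t_i\ge0$, the polynomial $K_i$ has length $\ell_i\le Z$, and $\sum t_i\ell_i\le1$. Such a function satisfies $\int_\T w\le1$ and $w\le Z$.

Let $\A$ be any set of integers in $[1,X]$. For a natural number $m$, put
\begin{equation}\label{2.1}
G(\alpha)=\sum_{x\in\A}e(\alpha x^4),\qquad
F(\beta)=\sum_{\substack{x,x'\in\A,\ x\ne x'\\ x\equiv x'\ ({\rm mod}\ m^4)}}
e\Bigl(\beta\,\frac{x^4-x'^4}{m^4}\Bigr).
\end{equation}

\begin{lemma}\label{l21}
Let $w$ be a $Z$-weight, and suppose that $H\ge Xm^{-4}$. Then
\begin{align}
\int_\T|G|^2w&\ll X^\eps(X+X^{1/2}Z^{1/2}),\label{2.2}\\
\int_\T|F|^2w&\ll X^\eps(H^2X+H^{3/2}X^{1/2}Z^{1/2}),\label{2.3}\\
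\int_\T|G|^4w&\ll X^\eps(X^3+X^2Z^{1/2}).\label{2.4}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $w=|K|^2/\ell$, where $K$ is supported on a set $\cZ$ of $\ell\le Z$ integers. Consider a family of $U$ non-constant integral polynomials $p_u$ of degree at most $3$. Suppose that each non-zero integer has $O(X^\eps)$ representations $p_u(x)-p_u(x')$ with $1\le x,x'\le X$. Let $T$ count the solutions of $n-n'=p_u(x)$ with $n,n'\in\cZ$ and $1\le x\le X$. Cauchy's inequality in $u$ and $n$ gives $T^2\le U\ell T'$, where $T'$ counts the solutions of
\[
n=n'+p_u(x)=n''+p_u(x')\qquad(n,n',n''\in\cZ).
\]
Those with $n'=n''$ number at most $3T$. Any other choice of $n',n''$ leaves $O(X^\eps)$ possibilities for the remaining variables. Hence
\begin{equation}\label{2.5}
T\ll U\ell+X^\eps U^{1/2}\ell^{3/2}.
\end{equation}

Write $p_h(x)=m^{-4}((x+hm^4)^4-x^4)$. When $m=1$, we have
\[
p_h(x)-p_h(x')=h(x-x')\bigl(4(x^2+xx'+x'^2)+6h(x+x')+4h^2\bigr).
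\]
A non-zero value of this expression fixes $h$ and $x-x'$ in $O(X^\eps)$ ways, and then $x$ satisfies a quadratic equation. So \eqref{2.5} applies to the family $p_h$ $(0<|h|\le X)$. By orthogonality $\int|GK|^2\le X\ell+T$, and \eqref{2.2} follows.

For \eqref{2.3} we may suppose that $m^4\le X$, since otherwise $F=0$. Sort the terms of $F$ according to the value $hm^4$ of $x-x'$, and apply Cauchy's inequality in $h$. We find that $\int|FK|^2$ is at most $2H$ times the number of solutions of
\[
n-n'=p_h(x+l)-p_h(x)\qquad(0<|h|\le Xm^{-4},\ |l|\le X,\ 1\le x\le X).
\]
There are $O(HX\ell)$ solutions with $l=0$. When $l\ne0$, the values of the right hand side at $x$ and at $x'$ differ by $12hl(x-x')(x+x'+l+hm^4)$. The divisor bound therefore allows us to use \eqref{2.5} with $U\ll HX$, and this gives \eqref{2.3}. Finally, when $m=1$ one has $|G|^4\ll X^2+|F|^2$, and so \eqref{2.4} follows on taking $H=X$.
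\end{proof}

For $E\subseteq\T$ we define
\[
I(E,Z)=\sup_w\int_Ew,\qquad L(E,Z)=\sup_w\int_Ew^{1/2},
\]
the suprema being over all $Z$-weights. Both increase with $E$ and $Z$, and
\begin{equation}\label{2.6}
I(E,Z)\le\min\{1,Z|E|\},\qquad L(E,Z)^2\le|E|\,I(E,Z).
\end{equation}
We usually write $Z=X^{4-y}$, where $y\le4$ may be negative. Put
\[
\kappa(y)=\begin{cases}3y/4,&\text{when $y\le2$,}\\
(y+1)/2,&\text{when $2\le y\le3$,}\\ y-1,&\text{when $3\le y\le4$.}\end{cases}
\]
Note that $\kappa(y)\le3y/4$, and that $y-\kappa(y)$ is non-decreasing. We say that $E$ has {\it type} $\phi$ at length $X$ if, uniformly for $y\le4$, one has
\begin{equation}\label{2.7}
L(E,X^{4-y})^4\lesssim X^{\phi-8-\kappa(y)}.
\end{equation}
Every set has type $11$, because $L\le1$. More generally, if $|E|\lesssim X^{d-4}$ and $I(E,X^{4-y})\lesssim X^{-\lambda}$, then \eqref{2.6} shows that \eqref{2.7} holds at $y$ with
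\begin{equation}\label{2.8}
\phi=2d-2\lambda+\kappa(y).
\end{equation}

\begin{lemma}\label{l22}
Suppose that $|G(\alpha)|\ge X^{1-\sigma}$ on $E$, and that $|E|\lesssim X^{d-4}$. Then $E$ has type $2d+6\sigma$ at length $X$.
\end{lemma}

\begin{proof}
Since $\int|G|^4\ll X^{2+\eps}$, we may suppose that $d\le2+4\sigma$. By \eqref{2.6}, \eqref{2.4} and \eqref{2.2}, we may take for $\lambda$ any convex combination of the numbers
\begin{equation}\label{2.9}
0,\qquad y-d,\qquad \min\{1,y/2\}-4\sigma,\qquad \min\{1,(y-1)/2\}-2\sigma.
\end{equation}
When $y\le2$, three quarters of the third number gives $2\lambda=\kappa(y)-6\sigma$. When $2\le y\le3$, the mean of the last two gives the same value. When $y\ge3$, the mean of the second and fourth gives
\begin{equation}\label{2.10}
\phi=3d-2+2\sigma,
\end{equation}
and this is at most $2d+6\sigma$.
\end{proof}

The definition of $\kappa$ is dictated by the next lemma.

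\begin{lemma}\label{l23}
Let $\Lambda_0,\ldots,\Lambda_4$ be integral linear forms in three variables, any three of which are linearly independent. If $E_j$ has type $\phi_j$ at length $P$ for $1\le j\le4$, then
\[
\int_{\T^3}|g(\Lambda_0)|^2\prod_{j=1}^4 1_{E_j}(\Lambda_j)\d\bfalp
\lesssim P^{-10+(\phi_1+\phi_2+\phi_3+\phi_4)/4}.
\]
\end{lemma}

\begin{proof}
Let $\Theta(Z)$ be the supremum of $\int|f|^2w$ over $Z$-weights, and write $Z=P^{4-y}$. Trivially $\Theta(Z)\le P^2$. Moreover,
\begin{equation}\label{2.11}
\Theta(Z)\lesssim P^{2-y+\kappa(y)}\qquad(0\le y\le4).
\end{equation}
This follows from \eqref{2.4} and Schwarz's inequality when $y\le2$, and from \eqref{2.2} when $y\ge2$.

Let $\bfa_j$ be the coefficient vector of $\Lambda_j$, and let $c_j(n)$ denote the Fourier coefficients of $1_{E_j}$. On expanding in Fej\'er means and passing to the limit, we see that the integral is at most $\sum|c_1(n_1)\cdots c_4(n_4)|$, the sum being over the solutions of
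\begin{equation}\label{2.12}
n_1\bfa_1+\cdots+n_4\bfa_4=(x^4-x'^4)\bfa_0\qquad(1\le x,x'\le P).
\end{equation}
Arrange the non-zero $c_j(n)$ in order of decreasing modulus. When $Z$ is a power of $2$, let $\cZ_j(Z)$ be the set of frequencies of rank between $Z$ and $2Z-1$. The sum of the $Z$ largest moduli has the form $\int_{E_j}K$, for a polynomial $K$ of length at most $Z$. Hence
\[
|c_j(n)|\le Z^{-1/2}L(E_j,Z)\qquad(n\in\cZ_j(Z)).
\]

We now count the solutions of \eqref{2.12} with $n_j\in\cZ_j(Z_j)$. The variables $n_3$ and $n_4$ are determined by the others. Eliminating them, we obtain
\[
An_1+Bn_2=C(x^4-x'^4),
\]
where $A$, $B$ and $C$ are non-zero determinants. Let $K_j$ be the sum of $e(n\alpha)$ over $\cZ_j(Z_j)$. By Schwarz's inequality, the number of solutions is at most
\[
\Bigl(\int_\T|f(C\gamma)K_1(A\gamma)|^2\d\gamma\Bigr)^{1/2}
\Bigl(\int_\T|f(C\gamma)K_2(B\gamma)|^2\d\gamma\Bigr)^{1/2}.
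\]
Sorting the frequencies $An$ into classes modulo $C$, we see that the first integral is at most $Z_1\Theta(Z_1)$, and likewise the second is at most $Z_2\Theta(Z_2)$. The same argument applies with the indices $3,4$ in place of $1,2$. The geometric mean of the two bounds is $\prod_j(Z_j\Theta(Z_j))^{1/4}$. The integral in the lemma is therefore at most
\[
\prod_{j=1}^4\ \sum_{Z=1,2,4,\ldots}Z^{-1/4}\Theta(Z)^{1/4}L(E_j,Z).
\]
By \eqref{2.7} and \eqref{2.11}, the fourth power of a summand is $\lesssim P^{\phi_j-10}$ when $0\le y\le4$, and is $\lesssim P^{\phi_j-10+y/4}$ when $y<0$. The lemma follows on summing over $Z$.
\end{proof}

\section{Large values of the classical Weyl sum}
Let $\cH(\alpha)$ be the least value of $q+P^4|q\alpha-a|$ with $q\ge1$ and $a\in\ZZ$. The set on which $\cH(\alpha)\le T$ has measure $O(T^2P^{-4})$, and \cite[Theorems 4.1 and 4.2]{V97} show that
\begin{equation}\label{3.1}
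f(\alpha)\ll P\cH(\alpha)^{-1/4}+\cH(\alpha)^{1/2+\eps}.
\end{equation}
When $\cH(\alpha)$ is large we shall split $f$ into arithmetic progressions, so that one large value of $f$ produces many large values of a Vinogradov sum. We must check that these values are well separated, and for this we need a familiar fact.

\begin{lemma}\label{l31}
Let $Y\ge1$ and $0<\rho<1/2$, and let $\B$ be the set of integers $n\in[1,Y]$ with $\|\theta n\|\le\rho$. Then either ${\rm card}(\B)\ll1+Y\rho$, or $\B=\{r,2r,\ldots,kr\}$ for some $r$ and $k$, with $\|\theta jr\|=j\|\theta r\|$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Consider the points of the unimodular lattice $\{(n,\theta n-a):n,a\in\ZZ\}$ in $[-Y,Y]\times[-\rho,\rho]$. If they span the plane, then by Pick's theorem their number is $O(Y\rho)$. Otherwise they are consecutive multiples of one vector.
\end{proof}

Fix $\delta$ with $0<\delta<1/100$, and put
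\[
Q=P^{4/9-\delta},\qquad N=P/Q,
\]
so that $N\le Q^2$ and $Q=o(N)$. For the rest of this section, $(q,t)$ and $(q',t')$ run over pairs in which $q$ is a prime with $Q<q\le2Q$, and $1\le t\le P$, and $q\nmid t$. For $\gamma\in\T$ define
\[
\bfbet(\gamma;q,t)=(4\gamma t^3,\,6\gamma qt^2,\,4\gamma q^2t,\,\gamma q^3)\in\T^4.
\]
When $\gamma=q\alpha$, these are the coefficients of $z,z^2,z^3,z^4$ in $\alpha(t+qz)^4$. Partition $\T^4$ into boxes whose $j$th side has length $1/\lceil N^j\rceil$. For a box $\grB$, let $\mu(\grB)$ be the number of pairs $(q,t)$ for which the curve $\gamma\mapsto\bfbet(\gamma;q,t)$ meets $\grB$. We write $\mu(\gamma;q,t)=\mu(\grB)$ when $\bfbet(\gamma;q,t)\in\grB$.

\begin{lemma}\label{l32}
Suppose that $\cH(\alpha)>P^{3/2}$. Then, for all but $O(QP^{-9\delta})$ primes $q$, one has $\sum_t\mu(q\alpha;q,t)\ll P$.
\end{lemma}

\begin{proof}
Put $\gamma=q\alpha$. Suppose that the curve of $(q',t')$ meets the box containing $\bfbet(\gamma;q,t)$, and write $D=t'q-q't$. Then $|D|\le2PQ$. Since $(q,t)$ is a coprime pair, each $D$ arises from $O(1)$ pairs $(q',t')$. The three linear forms
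\[
4t'\beta_4-q'\beta_3,\qquad3t'\beta_3-2q'\beta_2,\qquad2t'\beta_2-3q'\beta_1
\]
vanish on the curve of $(q',t')$. Evaluating them at $\bfbet(\gamma;q,t)$, we find that $\theta=12\gamma D$ satisfies
\[
\|\theta q^2\|\ll QN^{-3},\qquad\|\theta qt\|\ll QN^{-2},\qquad\|\theta t^2\|\ll QN^{-1}.
\]
The first bound gives $\theta=b_0/q^2+O(Q^{-1}N^{-3})$ for some integer $b_0$. The second then gives $\|b_0t/q\|\ll QN^{-2}=o(1/q)$, so that $b_0=qb$, say. Thus, for a suitable constant $C$,
\begin{equation}\label{3.2}
\|12\alpha q^2D\|\le CN^{-3}.
\end{equation}
Here $b$ is determined modulo $q$ by $\gamma$, $q$ and $D$, and the third bound gives $\|bt^2/q\|\ll Q/N$. If $q\nmid b$, then the number of $t$ with this property is $O(N(1+Q^2/N))=O(PQ/N)$. If $q\mid b$, then
\begin{equation}\label{3.3}
\|12\alpha qD\|\le CQ^{-1}N^{-3}.
\end{equation}
Let $n_2(q)$ and $n_1(q)$ count the integers $D\in[1,2PQ]$ that satisfy \eqref{3.2} and \eqref{3.3}, respectively. We have shown that
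\[
\sum_t\mu(\gamma;q,t)\ll P\bigl(1+n_1(q)+n_2(q)Q/N\bigr).
\]
It remains to bound the number of primes for which $n_1(q)\ge1$ or $n_2(q)\ge N/Q$.

Put $W_1=1$ and $W_2=N/Q$. If $n_i(q)\ge W_i$, then there is an integer $D$ with
\begin{equation}\label{3.4}
1\le D\le2PQ/W_i,\qquad\|12\alpha q^iD\|\le CQ^{i-2}N^{-3}/W_i.
\end{equation}
This is clear when $i=1$. When $i=2$ we have $PQN^{-3}=o(1)$, so the second alternative of Lemma \ref{l31} holds for the solutions of \eqref{3.2}, and we take the least of them.

The integer $q^iD$ in \eqref{3.4} belongs to a set $\B$ as in Lemma \ref{l31}, independent of $q$, with $\theta=12\alpha$ and
\[
Y\rho\ll Q^{2i}N^{-2}W_i^{-2}\ll Q^6N^{-4}=QP^{-9\delta}.
\]
Each element of $\B$ has $O(1)$ prime divisors exceeding $Q$, so the first alternative of that lemma gives the desired bound. In the second alternative we have $q^iD=jr$ for some $j$. If $q\nmid r$, then $q^i\mid j$, whence $r\le2PQ$ and $\|12\alpha r\|\ll Q^{-2}N^{-3}$. This would give $\cH(\alpha)\ll PQ$, contrary to hypothesis. So $q\mid r$, and there are only $O(1)$ such primes.
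\end{proof}

\begin{lemma}\label{l33}
For $\sigma\ge0$, the set on which $|f(\alpha)|\ge P^{1-\sigma}$ has measure
\[
O\bigl(P^{\eps-4}(P^{8\sigma}+P^{20\sigma-13/9})\bigr).
\]
\end{lemma}

\begin{proof}
When $\sigma>0.22$ this follows from $\int|f|^4\ll P^{2+\eps}$, so we suppose that $\sigma\le0.22$. By \eqref{3.1}, the points of our set with $\cH(\alpha)\le P^{3/2}$ satisfy $\cH(\alpha)\ll P^{4\sigma}$, and contribute $O(P^{8\sigma-4})$. Let $E$ be the rest of the set, and let $E_q$ be the part of $E$ on which the inequality of Lemma \ref{l32} holds for $q$. Then
\begin{equation}\label{3.5}
|E|\ll Q^{\eps-1}\sum_q|E_q|.
\end{equation}

Let $S(\bfbet)$ be the maximum, over intervals $\mathcal I\subseteq[-N,N]$, of
\[
N^{-1}\Bigl|\sum_{z\in\mathcal I}e(\beta_1z+\cdots+\beta_4z^4)\Bigr|.
\]
Vinogradov's mean value theorem in degree four \cite{BDG,W19} bounds the twentieth moment of the inner sum over $[-N,N]$ by $O(N^{10+\eps})$. Detecting $\mathcal I$ with a Dirichlet kernel costs only a power of $\log N$, and so $\int_{\T^4}S^{20}\ll N^{\eps-10}$. By partial summation, $S$ varies by at most a constant factor within a box. Hence
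\[
\sum_\grB\sup_\grB S^{20}\ll P^\eps.
\]

Next fix $(q,t)$, and suppose that $\bfbet(\gamma;q,t)$ and $\bfbet(\gamma';q,t)$ lie in the same box. The last coordinate gives $\gamma-\gamma'=b/q^3+O(Q^{-3}N^{-4})$ with $b\in\ZZ$. Since $Q=o(N)$ and $q\nmid6t$, the third, second and first coordinates show in turn that $q\mid b$, $q^2\mid b$ and $q^3\mid b$. So each curve lies in a given box for a set of $\gamma$ of measure $O(QP^{-4})$. It follows that
\begin{equation}\label{3.6}
\sum_{q,t}\int_\T\frac{S(\bfbet(\gamma;q,t))^{20}}{\mu(\gamma;q,t)}\d\gamma\ll QP^{\eps-4}.
\end{equation}

Let $f_r$ be the part of $f$ with $x\equiv r\pmod q$, and put $f^*=f-f_0$. On $E$ we have $|f^*|\ge\frac12P^{1-\sigma}$. Orthogonality and Cauchy's inequality give
\[
\sum_{b=1}^q|f^*(\alpha+b/q)|^2\le4q\sum_{r=1}^{q-1}|f_r(\alpha)|^2
\ll P\sum_tS(\bfbet(q\alpha;q,t))^2,
\]
since each class $r$ contains $\gg N$ values of $t$. Let $J(\gamma)$ be the number of $\alpha\in E_q$ with $q\alpha=\gamma$. Then $J(\gamma)\ll P^{2\sigma-1}\sum_tS^2$. If $J(\gamma)\ne0$, then $J(\gamma)\le J(\gamma)^{10}$, and the definition of $E_q$ gives $\sum_t\mu(\gamma;q,t)\ll P$. By H\"older's inequality, therefore,
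\[
J(\gamma)\ll P^{20\sigma}\Bigl(\frac1P\sum_t\frac{S^{20}}{\mu}\Bigr)\Bigl(\frac1P\sum_t\mu^{1/9}\Bigr)^9
\ll P^{20\sigma-1}\sum_t\frac{S^{20}}{\mu}.
\]
Since $|E_q|=q^{-1}\int_\T J$, we infer from \eqref{3.5} and \eqref{3.6} that $|E|\ll P^{20\sigma-5+\eps}Q^{-1}$. As $\delta$ may be taken arbitrarily small, the lemma follows.
\end{proof}

\section{Large values of smooth Weyl sums}
Let $\cP$ be any set of primes not exceeding $R$, and let $\A(X)$ be the set of integers in $[1,X]$ composed of primes from $\cP$. Write
\[
G(\alpha;X)=\sum_{x\in\A(X)}e(\alpha x^4),\qquad
E(X,\sigma)=\{\alpha\in\T:|G(\alpha;X)|\ge X^{1-\sigma}\}.
\]
All estimates in this section are uniform in $\cP$. When $R\le X^\eta$, with $\eta$ small, we have
\begin{equation}\label{4.1}
\int_\T|G(\alpha;X)|^t\d\alpha\ll X^{t-4+\Delta_t}\qquad(t=8,10,12),
\end{equation}
where
\[
\Delta_8=0.5942,\qquad\Delta_{10}=0.1992,\qquad\Delta_{12}=0.
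\]
For the set of all primes up to $R$ these bounds are proved in \cite{BW00}, \cite{BW18} and \cite{V89}, respectively, and are collected in \cite[Lemma 2.1]{BW22}. The general case follows because the moments are even. In particular,
\begin{equation}\label{4.2}
|E(X,\sigma)|\ll X^{\Delta_t+t\sigma-4}.
\end{equation}
Our aim is to improve on the type that \eqref{4.2} and Lemma \ref{l22} assign to $E(X,\sigma)$. We first record how $I$ and $L$ behave under dilation.

\begin{lemma}\label{l41}
Let $q$ be a natural number, and let $E,B\subseteq\T$ satisfy $qE\subseteq B$. Suppose that each $\beta$ has at most $J$ preimages in $E$ under $\alpha\mapsto q\alpha$, and that $Z'\ge\max\{1,JZ/q\}$. Then
\[
I(E,Z)\ll I(B,Z'),\qquad L(E,Z)\ll(J/q)^{1/2}L(B,Z').
\]
\end{lemma}

\begin{proof}
Let $K$ have length $\ell\le Z$, and write $K(\alpha)=\sum_{r=1}^qe(r\alpha)K_r(q\alpha)$. Split every $K_r$ of length exceeding $Z'$ into pieces of length at most $Z'$. This can be done with $O(Z/Z')=O(q/J)$ pieces in all. Apply Cauchy's inequality to these pieces at each point of $E$ in a fibre, and apply Parseval's identity over the whole fibre to the remaining $K_r$. This gives
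\[
\sum_{\alpha\in E,\ q\alpha=\beta}|K(\alpha)|^2\ll q\sum_i|K^{(i)}(\beta)|^2,
\]
where the polynomials $K^{(i)}$ have length at most $Z'$ and total length $\ell$. Hence for each $Z$-weight $w$ there is a $Z'$-weight $w'$ such that the sum of $w$ over the same points is $O(qw'(\beta))$. The corresponding sum of $w^{1/2}$ is $O((Jqw'(\beta))^{1/2})$. Both claims follow on integrating over $B$ and dividing by $q$.
\end{proof}

We call $\alpha$ {\it primitive} at length $X$ if
\[
|G(n^4\alpha;X/n)|\le n^{-1/4}|G(\alpha;X)|\qquad(n\in\A(X)),
\]
and we write $E^*(X,\sigma)$ for the set of primitive points of $E(X,\sigma)$. A triple $(a,b,Y)$ is {\it permissible} if, uniformly for $\sigma\ge0$ and $y\le Y$, one has
\begin{equation}\label{4.3}
L(E(X,\sigma),X^{4-y})^4\lesssim X^{a\sigma+b-8-\kappa(y)}.
\end{equation}

\begin{lemma}\label{l42}
Let $a\ge22$, $b\ge0$ and $Y\le4$. If \eqref{4.3} holds with $E^*$ in place of $E$, then $(a,b,Y)$ is permissible.
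\end{lemma}

\begin{proof}
We may suppose that $\sigma\le1/2$, since every set has type $11$. Given $\alpha\in E(X,\sigma)$, choose $n\in\A(X)$ to maximise $n^{1/4}|G(n^4\alpha;X/n)|$. Then $n^4\alpha\in E^*(X/n,\sigma_n)$, where $(X/n)^{\sigma_n}=X^\sigma n^{-3/4}$. Necessarily $\sigma_n\ge0$, and so $n\le X^{2/3}$. Lemma \ref{l41}, with $J=q=n^4$, gives
\[
L(E(X,\sigma),Z)\ll\sum_nL(E^*(X/n,\sigma_n),Z).
\]
Write $n=X^\nu$ and $Z=X^{4-y}=(X/n)^{4-y'}$, so that $y=(1-\nu)y'+4\nu$ and $y'\le y$. The function $k(y)=y-\kappa(y)$ is non-decreasing, is at least $y/4$, and equals $y/4$ when $y\le0$. Considering the cases $y'\ge0$ and $y'<0$ separately, we see that $k(y)\ge(1-\nu)k(y')$. This says that $\kappa(y)\le(1-\nu)\kappa(y')+4\nu$. The fourth power of the $n$th summand is therefore
\[
\lesssim(X/n)^{a\sigma_n+b-8-\kappa(y')}\le X^{a\sigma+b-8-\kappa(y)}n^{12-3a/4}.
\]
Since $12-3a/4\le-4$, we may sum over $n$ to complete the proof.
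\end{proof}

The next lemma is the heart of the matter. In it, $X^c$ is the number of large values on a fibre. When $c$ is small the set $E'$ has small measure, and when $c$ is large it supports little of any weight.

\begin{lemma}\label{l43}
Let $0\le\sigma\le0.43$ and $y\le3$, and put $Z=X^{4-y}$ and $\xi=(3+2\sigma)/4$. Then there are a set $E'\subseteq E^*(X,\sigma)$ and numbers $c,\tau\ge0$ such that
\begin{align}
L(E^*(X,\sigma),Z)&\lesssim X^\tau L(E',Z),\label{4.4}\\
|E'|&\lesssim X^{d_1-4},\quad\text{where}\quad d_1=\Delta_8\xi+8(\sigma-\tau)+c,\label{4.5}\\
I(E',Z)&\lesssim X^{4\sigma-2c}\bigl(X^{-1}+X^{(c-y)/2}\bigr).\label{4.6}
\end{align}
If also $y\le2\xi+c$, and $(a,b,2)$ is permissible with $a,b\ge0$, then
\begin{equation}\label{4.7}
L(E',Z)^4\lesssim X^{a(\sigma-\tau)+b\xi+11c/4-8-3y/4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $E^*=E^*(X,\sigma)$, $V=X^{1-\sigma}$ and $M=X^{1-\xi}$, so that $M^4=V^2/X$. Given $x\in\A(X)$ with $x>M$, multiply together its prime factors in decreasing order until the product $m$ first exceeds $M$. Then $M<m\le MR$, and no prime factor of $x/m$ exceeds the least prime factor of $m$. Thus
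\[
G(\alpha;X)=\sum_mG_m(m^4\alpha)+O(M),
\]
where $G_m$ is a sum of the kind under consideration, of length $X/m$, with a possibly smaller set of primes. When $\alpha\in E^*$, the terms of modulus at least $V/(4MR)$ have moduli summing to at least $V/4$.

Let $J_m(\beta)$ be the number of $\alpha\in E^*$ with $m^4\alpha=\beta$. Let $X^\tau$ and $J=X^c$ run over powers of $2$, put $U=X^\tau V/(4MR)$, and define
\[
E(m,\tau,c)=\{\alpha\in E^*:U\le|G_m(m^4\alpha)|<2U,\ J\le J_m(m^4\alpha)<2J\}.
\]
Then
\[
1_{E^*}\ll\sum_{m,\tau,c}\frac{X^\tau}{MR}\,1_{E(m,\tau,c)}.
\]
There are at most $MR$ values of $m$, and $O((\log X)^2)$ relevant pairs $\tau,c$. So \eqref{4.4} holds for one of these sets, which we call $E'$. We may suppose that it is not empty.

Put $B=m^4E'$. On $B$ we have $|G_m|\ge(X/m)^{1-\sigma'}$, where $(X/m)^{\sigma'}=4RX^{\sigma-\tau}$. Since $|E'|\le2Jm^{-4}|B|$ and $X/m\le X^\xi$, the bound \eqref{4.5} follows from \eqref{4.2} with $t=8$.

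As $Z\ge X\ge M^4$, Lemma \ref{l41} applies to $E'$ and $B$ with $q=m^4$ and
\[
Z'=2JZR^2M^{-4}.
\]
Write $Z'=(X/m)^{4-y'}$. Then $X^{y-c}/(2R^6)\le(X/m)^{y'}\le X^{y-c}/R^2$. If $y\le2\xi+c$, it follows that $y'\le2$, and hence
\[
L(E',Z)^4\lesssim(Jm^{-4})^2(X/m)^{a\sigma'+b-8-3y'/4}
\lesssim X^{2c-8+a(\sigma-\tau)+b\xi-3(y-c)/4}.
\]
This is \eqref{4.7}.

It remains to prove \eqref{4.6}. Fix a small $\delta>0$. Let $\A^\dagger$ be the set of $x\in\A(X)$ with $(x,m)\le X^\delta$, and let $G^\dagger$ and $F$ be the sums \eqref{2.1} formed with $\A^\dagger$. By M\"obius inversion, $G(\alpha;X)-G^\dagger(\alpha)$ is a sum of $O(X^{\delta/8})$ terms $\pm G(n^4\alpha;X/n)$ with $n\mid m$ and $n>X^\delta$. Primitivity therefore gives $|G^\dagger(\alpha)|\ge V/2$ for $\alpha\in E^*$.

The value of $x^4$ modulo $m^4$ determines $v=(x,m)$. It then confines $x/v$ to $O(X^\eps)$ classes modulo $(m/v)^4$, and so confines $x$ to $O(v^3X^\eps)$ classes modulo $m^4$. By orthogonality and Cauchy's inequality, it follows that
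\[
J_m(\beta)V^2\ll\sum_{m^4\alpha=\beta}|G^\dagger(\alpha)|^2
\ll m^4X^{4\delta}\bigl({\rm card}(\A^\dagger)+F(\beta)\bigr).
\]
Since $m^4\le R^4V^2/X$, we obtain $J_m(\beta)\ll X^{5\delta}(1+|F(\beta)|/X)$ when $R^4\le X^\delta$.

If $c>6\delta$, then $|F|\gg X^{1+c-5\delta}$ on $B$. We apply \eqref{2.3} with $H=XM^{-4}=X^{2\sigma}$, noting that $Z'/(HX^3)=2R^2X^{c-y}$. This yields
\[
I(E',Z)\ll I(B,Z')\lesssim X^{10\delta}X^{4\sigma-2c}\bigl(X^{-1}+X^{(c-y)/2}\bigr).
\]
If $c\le6\delta$, the same bound, with $12\delta$ in place of $10\delta$, follows at once from \eqref{2.4} and the inequality $|G(\alpha;X)|\ge V$ on $E'$. Since $\delta$ is arbitrary, this proves \eqref{4.6}.
\end{proof}

\begin{lemma}\label{l44}
For every $\sigma\ge0$, the set $E(X,\sigma)$ has type $24.2\sigma+0.605$ at length $X$.
\end{lemma}

\begin{proof}
With $\xi=(3+2\sigma)/4$ as before, put
\[
A(\sigma)=2\Delta_8\xi+22\sigma=22.5942\sigma+0.8913,\qquad C(\sigma)=24.2\sigma+0.605.
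\]
We shall show first that $(22.5942,0.8913,2)$ is permissible, and then that $(24.2,0.605,4)$ is permissible. By Lemma \ref{l42} it suffices to treat $E^*(X,\sigma)$. So, for each $y$, we seek a value of $\phi$ for which this set satisfies \eqref{2.7}.

When $\sigma\ge0.43$ the trivial value $\phi=8+\kappa(y)$ suffices for both claims, since $A(0.43)>9.5$ and $C(0.43)>11$. We may thus suppose that $\sigma\le0.43$. When $y\ge3$, we use \eqref{2.10} with $d=\Delta_8+8\sigma$ to obtain $\phi=26\sigma-0.2174\le C(\sigma)$.

Now let $y\le3$, and apply Lemma \ref{l43}. By \eqref{2.8} and \eqref{4.4}, we may take
\begin{equation}\label{4.8}
\phi=4\tau+2d-2\lambda+\kappa(y).
\end{equation}
Here $d$ may be either $d_1$ or $\Delta_{10}+10\sigma$, and $\lambda$ may be any convex combination of the numbers \eqref{2.9} and
\[
\lambda_1=\min\{1,(y-c)/2\}-4\sigma+2c.
\]
If $y\le2+c$, the choice $\lambda=\frac34\lambda_1$ gives
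\begin{equation}\label{4.9}
\phi\le4\tau+2d+6\sigma-\tfrac94c.
\end{equation}
If $2+c\le y\le3$, the mean of $\lambda_1$ and $(y-1)/2-2\sigma$ gives $\phi\le4\tau+2d+6\sigma-2c$. In both cases, taking $d=d_1$ yields $\phi\le A(\sigma)$. This proves the first claim. It also proves the second when $\sigma\ge0.18$, because then $A(\sigma)\le C(\sigma)$.

Suppose finally that $\sigma\le0.18$. We distinguish three ranges.

(i) When $2+c\le y\le3$, take $d=d_1$ and $\lambda=\frac34\lambda_1+\frac14(y-d_1)$ in \eqref{4.8}. Then
\[
\phi=4\tau+\tfrac52d_1+6\sigma-1-3c\le\tfrac52\Delta_8\xi+26\sigma-1\le26.743\sigma+0.115.
\]

(ii) When $2\xi+c\le y\le2+c$, take $d=d_1$ and $\lambda=\lambda_1$. Then
\[
\phi\le4\tau+2d_1+8\sigma-3c-\tfrac14y\le(2\Delta_8-\tfrac12)\xi+24\sigma\le24.345\sigma+0.517.
\]

(iii) When $y\le2\xi+c$, we have two bounds. One is \eqref{4.9} with $d=\Delta_{10}+10\sigma$. The other comes from \eqref{4.4}, \eqref{4.7} and our first claim. They are
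\begin{align*}
\phi&\le26\sigma+0.3984+4\tau-\tfrac94c,\\
\phi&\le22.5942(\sigma-\tau)+0.8913\xi+4\tau+\tfrac{11}4c.
\end{align*}
Average these with weights $11/20$ and $9/20$. The terms in $c$ cancel and the coefficient of $\tau$ is negative, so that
\[
\phi\le24.668\sigma+0.52.
\]

Each of the three linear functions just obtained is smaller than $C(\sigma)$ at $\sigma=0$. At $\sigma=0.18$ their values are below $4.929$, $4.900$ and $4.9603$, while $C(0.18)=4.961$. Hence $\phi\le C(\sigma)$ in all cases, and the proof is complete.
\end{proof}

\section{The thirtieth moment}
Let $\Lambda_1,\ldots,\Lambda_{15}$ be as in Theorem \ref{t2}. Write $h_j=f$ for $j\le4$ and $h_j=g$ for $j\ge5$, and put
\[
\mathcal F(\bfalp)=\prod_{j=1}^{15}|h_j(\Lambda_j)|^2.
\]
Let $\grM$ be the set of $\alpha\in\T$ with $\cH(\alpha)\le P$, and let $\mathfrak K$ be the set of $\bfalp\in\T^3$ with $\Lambda_j\in\grM$ for $1\le j\le4$. From now on $R\le P^\eta$, where $\eta$ is a sufficiently small positive constant.

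\begin{lemma}\label{l51}
One has $\int_{\T^3\setminus\mathfrak K}\mathcal F\ll P^{18-10^{-5}}$.
\end{lemma}

\begin{proof}
Define
\[
\phi_f(\sigma)=\max\{22\sigma,\ 46\sigma-\tfrac{26}9\},\qquad
\phi_g(\sigma)=\min\{30\sigma,\ 24.2\sigma+0.605\}.
\]
By Lemmata \ref{l22} and \ref{l33}, the set on which $|f|\ge P^{1-\sigma}$ has type $\phi_f(\sigma)$. By Lemmata \ref{l22} and \ref{l44}, and \eqref{4.2} with $t=12$, the set on which $|g|\ge P^{1-\sigma}$ has type $\phi_g(\sigma)$.

Both functions are increasing, with slopes at least $22$. Their inverses are
\[
\psi_f(\phi)=\min\Bigl\{\frac\phi{22},\ \frac{\phi+26/9}{46}\Bigr\},\qquad
\psi_g(\phi)=\max\Bigl\{\frac\phi{30},\ \frac{5\phi}{121}-\frac1{40}\Bigr\}.
\]
We claim that, with $\omega=1/3000$, one has
\begin{equation}\label{5.1}
8\psi_f(\phi)+20\psi_g(\phi)\ge(1+\omega)\phi\qquad(\phi\ge0).
\end{equation}
If $\psi_f(\phi)=\phi/22$, the left hand side is at least $(\frac4{11}+\frac23)\phi=\frac{34}{33}\phi$. Otherwise it is at least
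\[
\Bigl(\frac4{23}+\frac{100}{121}\Bigr)\phi+\frac{104}{207}-\frac12
=\frac{2784}{2783}\phi+\frac1{414}.
\]
This confirms \eqref{5.1}.

For each $j\le14$ we sort the points of $\T^3$ by the size of $h_j(\Lambda_j)$. One class consists of the points with $|h_j(\Lambda_j)|<2P^{1/2}$, and for it we put $\sigma_j=1/2$. The others are dyadic ranges $P^{1-\sigma_j}\le|h_j(\Lambda_j)|<2P^{1-\sigma_j}$. This divides $\T^3$ into $O((\log P)^{14})$ cells. Put $\phi_j=\phi_{h_j}(\sigma_j)$. On a given cell, $\Lambda_j$ lies in a set of type $\phi_j$. This remains true when $\sigma_j=1/2$, since then $\phi_j\ge11$.

Let $\mathcal J$ be a set of four indices with the smallest values of $\phi_j$. Let $\phi^*$ be the largest of these four values, and let $\bar\phi$ be their mean. Then $\sigma_j\ge\psi_{h_j}(\phi^*)$ for $j\notin\mathcal J$, while $\sigma_j\ge\psi_{h_j}(\phi^*)-(\phi^*-\phi_j)/22$ for $j\in\mathcal J$. So \eqref{5.1} shows that $\Sigma=2(\sigma_1+\cdots+\sigma_{14})$ satisfies
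\[
\Sigma\ge(1+\omega)\phi^*-\tfrac4{11}(\phi^*-\bar\phi)\ge(1+\omega)\bar\phi.
\]
We apply Lemma \ref{l23} to the four forms indexed by $\mathcal J$, with $\Lambda_{15}$ in the role of $\Lambda_0$. The integral of $\mathcal F$ over the cell is then
\[
\lesssim P^{28-\Sigma}P^{\bar\phi-10}\le P^{18-\Sigma/3001}.
\]
By Weyl's inequality, $f(\alpha)\ll P^{7/8+\eps}$ when $\alpha\notin\grM$. Every cell that meets $\T^3\setminus\mathfrak K$ therefore has $\Sigma\ge2/9$, and the lemma follows.
\end{proof}

When $Q\ge1$, let $\grN(Q)$ be the set of $\bfalp\in\T^3$ for which there exist $q\le Q$ and $\bfb\in\ZZ^3$ with $|\alpha_i-b_i/q|\le QP^{-4}$ for $1\le i\le3$. Let $\grn(Q)$ be its complement.

\begin{lemma}\label{l52}
One has $\int_{\mathfrak K}\mathcal F\ll P^{18}$ and $\int_{\mathfrak K\cap\grn(Q)}\mathcal F\ll P^{18}Q^{-1/48}$.
\end{lemma}

\begin{proof}
Put $S(q,a)=\sum_{r=1}^qe(ar^4/q)$ and $v(\beta)=\int_0^1e(\beta\gamma^4)\d\gamma$. On $\grM$, we have
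\[
f(a/q+\beta)=Pq^{-1}S(q,a)v(P^4\beta)+O(P^{1/2+\eps})
\]
by \cite[Theorem 4.1]{V97}. For coprime $a$ and $q$ one has $q^{-1}S(q,a)\ll W(q)$, where $W$ is multiplicative, with $W(p^{4u+1})=4p^{-u-1/2}$ and $W(p^{4u+j})=p^{-u-1}$ for $2\le j\le4$ (see \cite[Lemmata 4.3--4.5]{V97}). Since $\sum qW(q)^6$ converges and $v(\beta)\ll(1+|\beta|)^{-1/4}$, it follows that $\int_\grM|f|^6\ll P^2$. Also $\int_\T|g|^{12}\ll P^8$, by \eqref{4.1}.

Any vector in $[0,1]^{15}$ with coordinate sum $3$ is a convex combination of vectors having three ones and twelve zeros. Moreover, any three of the forms $\Lambda_j$ define a measure-preserving map of $\T^3$. We use the vector with four coordinates $7/24$ and eleven coordinates $1/6$. H\"older's inequality then gives
\[
\int_{\mathfrak K}\prod_{j=1}^4|f(\Lambda_j)|^{7/4}\prod_{j=5}^{15}|g(\Lam_j)|^2\d\bfalp
\le\Bigl(\int_\grM|f|^6\Bigr)^{7/6}\Bigl(\int_\T|g|^{12}\Bigr)^{11/6}\ll P^{17}.
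\]
The omitted factor $\prod_{j\le4}|f(\Lambda_j)|^{1/4}$ is at most $P$, and this proves the first bound.

If $\cH(\Lambda_j)\le T$ for $j=1,2,3$, then by solving for $\bfalp$ we see that $\bfalp\in\grN(CT^3)$, for some constant $C$. Hence, when $\bfalp\in\mathfrak K\cap\grn(Q)$, there is an index $j\le3$ with $Q^{1/3}\ll\cH(\Lambda_j)\le P$. By \eqref{3.1}, the omitted factor is now $O(PQ^{-1/48})$, and this proves the second bound.
\end{proof}

Theorem \ref{t2} follows from Lemma \ref{l51} and the first bound of Lemma \ref{l52}.

\section{The application of the circle method}
We now assume the hypotheses of Theorem \ref{t1}. Order the columns so that $A_1$ and $A_2$ come first, and put $\Lambda_j(\bfalp)=\sum_ia_{ij}\alpha_i$. Let $h_j=f$ when $1\le j\le4$ or $16\le j\le19$, and let $h_j=g$ otherwise. We fix a sufficiently small $\eta>0$, and take $R=P^\eta$. By orthogonality,
\[
\cN(P)\ge\int_{\T^3}\mathcal G(\bfalp)\d\bfalp,\qquad\text{where}\qquad
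\mathcal G(\bfalp)=\prod_{j=1}^sh_j(\Lambda_j).
\]
Let $Q$ be a large constant. Estimate the factors with $j>30$ trivially, separate the two blocks by Schwarz's inequality, and apply Lemmata \ref{l51} and \ref{l52} to each block. We obtain
\begin{equation}\label{6.1}
\int_{\grn(Q)}|\mathcal G(\bfalp)|\d\bfalp\ll P^{s-12}\bigl(Q^{-1/48}+P^{-10^{-5}}\bigr),
\end{equation}
with an implicit constant independent of $Q$.

For bounded $q$ and $\beta$ one has
\[
g(a/q+\beta P^{-4})=P\bigl(\varrho\,q^{-1}S(q,a)v(\beta)+o(1)\bigr)
\]
as $P\to\infty$, where $\varrho>0$ is the value of Dickman's function at $1/\eta$ (see \cite[Lemma 5.4]{V89}). The same formula holds for $f$ with $\varrho$ replaced by $1$. Consequently,
\begin{equation}\label{6.2}
\int_{\grN(Q)}\mathcal G(\bfalp)\d\bfalp=P^{s-12}\bigl(\varrho^{s-8}\grS(Q)\grJ(Q)+o(1)\bigr),
\end{equation}
where
\[
\grS(Q)=\sum_{q\le Q}\sum_{\substack{\bfb\ ({\rm mod}\ q)\\ (q,\bfb)=1}}\prod_{j=1}^s\frac{S(q,\Lambda_j(\bfb))}q,
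\qquad
\grJ(Q)=\int_{[-Q,Q]^3}\prod_{j=1}^sv(\Lambda_j(\bfbet))\d\bfbet.
\]

Suppose that $(q,\bfb)=1$. Any three forms from one block are independent, so the greatest common divisor of $q$ and their values at $\bfb$ divides a fixed non-zero determinant. Arguing prime by prime, we find that the product of $(q,\Lambda_j(\bfb))$ over a block is $O(q^2)$. Since $q^{-1}S(q,a)\ll(q/(q,a))^{-1/4}$, each product in $\grS(Q)$ is $O(q^{-13/2})$. Similarly, all but two of the forms in a block satisfy $|\Lambda_j(\bfbet)|\gg|\bfbet|$, and so the integrand in $\grJ(Q)$ is $O((1+|\bfbet|)^{-13/2})$. Thus $\grS(Q)$ and $\grJ(Q)$ converge absolutely, to limits $\grS$ and $\grJ$, say.

It follows in the usual way that $\grS$ is an absolutely convergent product of $p$-adic densities. Each of these is positive, by Hensel's lemma and the existence of a non-singular $p$-adic solution, and hence $\grS>0$. After changing signs, perturbing and rescaling, the non-singular real solution may be taken to lie in $(0,1)^s$. Fourier inversion then shows that $\grJ>0$. These standard deductions may be found in \cite[Lemmata 30 and 31]{DL} and \cite[\S\S6 and 8]{BW18}.

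Finally, choose $Q$ so large that $\varrho^{s-8}\grS(Q)\grJ(Q)$ is more than twice the multiple of $Q^{-1/48}$ in \eqref{6.1}, and let $P\to\infty$. Then \eqref{6.1} and \eqref{6.2} give $\cN(P)\gg P^{s-12}$, and Theorem \ref{t1} is proved.

\end{document}
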